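\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cM}{\mathcal M}
\newcommand{\rN}{\mathrm N}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\real}{real}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Irregular Hodge numbers and the Laplace transformation}
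\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the irregular Hodge numbers of an exponential Hodge module on the affine line, with arbitrary singularities, change under the Laplace transformation. This yields the ranks and degrees of the irregular Hodge bundles of every rigid irreducible connection on $\PP^1$ with real formal exponents, and solves a problem of Sabbah.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

For each structure carried by a differential system in one variable, one would like to know its image under the Laplace transformation. For the formal structure the answer is the stationary phase formula \cite{BE04,Sab08}. For the Stokes data it was worked out by Sabbah for a class of systems of Gaussian type \cite{Sab16}, and by Mochizuki in general \cite{Moc18}. This article gives the answer for the numerical invariants of the irregular Hodge filtration.

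The question is most pressing for rigid connections. A rigid irreducible connection on $\PP^1$ is built from the trivial one by rank-one twists, M\"obius transformations and Laplace transformations (the Arinkin--Deligne algorithm \cite{Ari10}). If its formal exponents are real, it has an irregular Hodge filtration, canonical up to a shift \cite[Th.~0.7]{Sab18}. Sabbah left open the problem of following the ranks and degrees of the Hodge bundles through the algorithm \cite[Rem.~0.8]{Sab18}, as Dettweiler and he had done for regular singularities \cite{DS13}. Theorem~\ref{th:rigid} solves this problem, with no restriction on slopes, ramification or resonance. As in the regular case, the solution is an explicit recursion.

The obstacle is that irregular Hodge numbers are not preserved by nearby cycles at an irregular point. The Airy connection has its jumps at $1/3$ and $2/3$, while both of its formal pieces at infinity have their jump at $1/2$. We interpolate between the two by attaching a spectrum to every \emph{disc} of exponential factors (Section~\ref{sec:data}). These spectra govern an index formula (Theorem~\ref{th:index}), in which the irregularity is refined to a polynomial with real exponents. They also form a closed system under the Laplace transformation (Section~\ref{sec:laplace}). Discs which contain no linear function move by the Legendre transformation, and the other ones obey Hodge-theoretic versions of Laumon's rank formulas \cite{Lau87}. As a second application we obtain a closed formula for the irregular Hodge numbers of all moments of Kloosterman connections.

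Among rigid irregular connections, the irregular Hodge numbers were known for hypergeometric connections \cite{CDS21,SY19,QX25}, for some $G_2$-connections \cite{JR20} and for Frenkel--Gross connections \cite{QSS24}. The Laplace transform of a \emph{regular} Hodge module is treated in \cite{Sab10,SY19,QZ26}, and the formula of these articles for the generic fibre is our starting point. Two of our techniques have precedents in other settings. Toric resolutions are commonly used to compute Milnor fibres at infinity (see e.g.\ \cite{CNR19}), and rescaling around a stationary point is used for $\ell$-adic sheaves in \cite{AS10}.

\section{Exponential Hodge modules}

\subsection{Setting and notation}
We use algebraic complex mixed Hodge modules with real exponents, and Saito's formalism of six operations and nearby cycles \cite{Sai90}. See \cite{SS}, \cite[\S13.5]{Moc15} and \cite{Sab18} for complex coefficients and real exponents. The Grothendieck group on $Y$ is $K(Y)$, and $\chi_c$ denotes the class of $R\Gamma_c$.

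Let $u$ be a real variable in $(0,1)$. The Hodge polynomial $\hd:K(\mathrm{pt})\to\ZZ[u^{\pm1}]$ is given by $\hd H=\sum_p\dim\gr_F^pH\cdot u^p$. We identify $\RR/\ZZ$ with $(0,1]$, and we write $\langle b\rangle\in(0,1]$ for the representative of $b$ when this is needed. Sums over $b$ or $\alpha$ run over $(0,1]$ unless otherwise stated.

For an invertible function $f$, let $L^b(f)$ be the unitary rank-one variation of type $(0,0)$ with connection $d+b\,df/f$. Nearby and vanishing cycles are normalized as for sheaves, with a triangle $i^*\to\psi_f\to\phi_f$. They decompose according to exponents: $\psi_f^1$ is the unipotent part, and $\psi^b_fA=\psi^1_f(A\otimes L^{-b}(f))$. The logarithm of the unipotent part of the monodromy is $\rN$. If $j$ is the inclusion of $\{f\ne0\}$ and $\mathbb L$ is the Tate twist $(-1)$, then
\begin{equation}\label{eq:psi}
(1-\mathbb L)[\psi_f^1A]=[i^*j_*j^*A].
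\end{equation}
The operator $1-\mathbb L$ is injective, for weight reasons. So the class of $\psi^1_fA$ depends only on the set $\{f=0\}$.

Let $X$ be a smooth projective curve of genus $g$, and let $V$ be a polarizable variation of Hodge structure on $U=X\smallsetminus S$. Let $h(V)$ be the Hodge polynomial of a fibre. Let $\delta(V)$ be the polynomial whose coefficient of $u^p$ is the parabolic degree of $\gr_F^pV$, for the parabolic structure given by Deligne's extensions. Neither changes if we shrink $U$ or twist by a unitary rank-one local system. Both extend additively to $K(U)$, by restriction to a small open set.

The logarithmic de~Rham complex of the extension with residues in $(0,1]$ computes $H_c^*(U,V)$ with its Hodge filtration. The Riemann--Roch theorem for its graded pieces gives (cf.\ \cite{DS13})
\begin{equation}\label{eq:tame}
\hd\chi_c(U,V)=(1-u)\delta(V)+(1-g)(1+u)h(V)-\sum_{x\in S}\sum_be(b)\hd\psi^b_xV,
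\end{equation}
where $e(b)=\langle b\rangle+(1-\langle b\rangle)u$. Note that $e(0^-)=e(0)=1$ and $e(0^+)=u$.

\subsection{Irregular Hodge numbers}\label{subsec:exp}
An \emph{exponential complex} on $Y$ is a bounded complex $A$ of mixed Hodge modules on $Y\times\Af^1_s$ (cf.\ \cite{KS11}). Let $\pi$ be the projection to $Y$ and put $E^\varphi=(\mathcal O,d+d\varphi)$. The \emph{realization} of $A$ is the holonomic complex $\real A=\pi_+(A\otimes E^s)$ on $Y$. Ranks, slopes and exponential factors of $A$ are those of its realization.

For a function $\varphi$ on $Y$, we write $A\otimes E^\varphi$ for the translate of $A$ by $s\mapsto s+\varphi$. The usual functors act on the factor $Y$. Thus the stalks of $A$ and $R\Gamma_c(Y,A)$ are exponential complexes on a point. For such a complex $B$ we set
\begin{equation}\label{eq:Sp}
\Sp B=\hd\pi_!B-\sum_\alpha u^\alpha\hd\psi^\alpha_{1/s}B\ \in\ZZ[u^\RR].
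\end{equation}
This is additive, vanishes on constant objects, and is invariant under affine changes of $s$. One finds directly, for $b\in(0,1]$ and $\kappa\neq0$,
\begin{equation}\label{eq:gauss}
\Sp\chi_c(\Gm,L^b(\eta)\otimes E^{\kappa\eta})=-u^{1-b},\qquad
\Sp\chi_c(\Af^1,E^{\kappa\eta^2})=-u^{1/2}.
\end{equation}
We use the following known results.

\begin{enumerate}
\item[(E1)] The functor $\real$ is exact. It commutes with $f^*$, $f_!$, $f_*$, and with (moderate) nearby and vanishing cycles; see \cite{Moc21} and \cite[Appendix]{FSY22}. Its kernel consists of the pull-backs from $Y$, which we call \emph{negligible}.
\item[(E2)] For a mixed Hodge module $B$ on $\Af^1_s$, we have
\[
\Sp B=\sum_{a\in\RR}\dim\gr^a_{F_{\mathrm{irr}}}(\real B)\,u^a.
\]
Indeed, both sides are additive and kill constant objects, so one may assume $\pi_*B=0$. Then $\hd\pi_!B=(u-1)\hd\psi^1_{1/s}B$, and the formula is \cite[Prop.~3.0.1]{QZ26}, which extends \cite[(7)]{SY19}. Moreover, the filtration of a convolution is the tensor product filtration \cite[Ch.~3]{Sab18}, so $\Sp$ is multiplicative.
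\item[(E3)] If $A$ is a mixed Hodge module on $X\times\Af^1_s$, with $X$ a projective curve, then $\real A$ underlies an irregular mixed Hodge module, and its filtered de~Rham complex degenerates at $E_1$ \cite{Sab18}. The filtrations induced on a general fibre and on cohomology are those which (E2) attaches to the stalk and to the cohomology of $A$ \cite{Moc21}.
\end{enumerate}

An \emph{exponential Hodge module} on a smooth curve is an exponential complex $M$ such that $M[1]$ is a mixed Hodge module. Its general stalks and its nearby cycles are then mixed Hodge modules on $\Af^1_s$. From now on, injections and isomorphisms are understood modulo negligible objects, on which all our invariants vanish.

\begin{lemma}\label{lem:summand}
Let $f:Y\to S$ be a smooth morphism to a smooth curve, $y$ a coordinate at $0\in S$, and $A$ an exponential complex on $Y\smallsetminus Y_0$. Assume that
\[
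R\Gamma_c(Y_0,\psi_yA)\longrightarrow R\Gamma(Y_0,\psi_yA)
\]
is an isomorphism. Then the natural morphism $R\Gamma_c(Y_0,\psi_yA)\to\psi_yf_!A$, which commutes with monodromy, is injective on cohomology.
\end{lemma}

\begin{proof}
Let $j:Y\hookrightarrow\overline Y$ be a compactification over $S$. Then $\psi_yf_!A=R\Gamma(\overline Y_0,\psi_yj_!A)$. Since $Y_0$ is open in $\overline Y_0$, the given isomorphism factors through this complex.
\end{proof}

By (E1), the assumption holds if $Y_0=\Af^1$ and $\real\psi_yA$ is purely irregular at infinity.

\subsection{The Laplace transformation}
Let $p,\wh p$ be the two projections of $\Af^1_t\times\Af^1_\tau$. For an exponential Hodge module $M$ on $\Af^1_t$, we set
\[
\wh M=\wh p_!(p^*M\otimes E^{-t\tau})[1],\qquad \chi(M)=\Sp\chi_c(\Af^1_t,M).
\]
The realization of $\wh M$ is the Laplace transform of $\real M$. So $\wh M$ is again an exponential Hodge module, up to negligible objects. The compactly supported integral of $E^{-\tau(t+t')}$ over $\tau$ is negligible away from $t+t'=0$, and equals $\CC(-1)[-2]$ there. With $\iota(t)=-t$, we obtain
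\begin{equation}\label{eq:inv}
\wh{\wh M}\simeq\iota^*M(-1),\qquad\Sp\wh M_0=-\chi(M),\qquad\chi(\wh M)=-u\Sp M_0,
\end{equation}
where the index $0$ denotes the stalk at the origin.

\section{Hodge data and the index formula}\label{sec:data}

Let $M$ be an exponential Hodge module on a dense open subset of $X$. We set
\[
h(M)=h(\pi_!M)-\sum_\alpha u^\alpha h(\psi^\alpha_{1/s}M),\qquad
\delta(M)=\delta(\pi_!M)-\sum_\alpha u^\alpha\delta(\psi^\alpha_{1/s}M).
\]
Thus $h(M)$ is the irregular Hodge polynomial of a general stalk. Where $\varphi$ is regular, the translation $s\mapsto s+\varphi$ changes neither $\pi_!M$ nor $\psi_{1/s}M$. Hence \emph{$h$ and $\delta$ are invariant under twists by $E^\varphi$ and by unitary rank-one local systems.}

\subsection{The spectra at a point}\label{subsec:spectra}
Let $t$ be a coordinate at $x\in X$. For integers $d\ge1$ and $k\ge0$, pull $M$ back by $t=y^d$, $s=y^{-k}c$, and take nearby cycles along $y=0$. We obtain a mixed Hodge module $\Psi_{d,k}M=\bigoplus_b\Psi^b_{d,k}M$ on $\Af^1_c$.

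Near $x$, the complex $M$ is locally constant away from $t=0$ and from finitely many Puiseux branches $s=\varphi_i(t)$. Along these branches it has vanishing cycles of dimensions $m_i>0$. The rank of the realization of a mixed Hodge module on $\Af^1_c$ is the Euler characteristic of a large disc relative to a boundary point, and this number is preserved by nearby cycles. So the rank of $\Psi_{d,k}M$ is the sum of the $m_i$ over the branches with a pole of order at most $k/d$.

Taking $k=0$ after exponential twists, we see that the polar parts of the $\varphi_i$ are the exponential factors of $M$, as in \cite{Rou07}. Therefore \emph{the rank of $\Psi_{d,k}M$ is the rank of the part of $M$ of slope at most $k/d$}.

Let $\Lambda$ be the group ring of $\RR\times\RR/\ZZ$. We write its elements as $\xi=\sum_b\xi^b[b]$ with $\xi^b\in\ZZ[u^\RR]$. Let $\theta_{d,k}$ be the ring endomorphism $u^a[b]\mapsto u^a[db+ka]$. Then
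\begin{equation}\label{eq:detect}
\text{if for every large $d$ there is a $k$ with $\theta_{d,k}\xi=0$, then $\xi=0$.}
\end{equation}
Indeed, let $\sum n_b[b]$ be the coefficient of some $u^a$ in $\xi$. Then $\sum n_be^{2\pi idb}=0$ for all large $d$, and a Vandermonde determinant gives $n_b=0$.

\begin{proposition}\label{prop:sigma}
There is a unique right-continuous function $r\mapsto\sigma_{x,r}(M)$ from $[0,\infty)$ to $\Lambda$, constant on the intervals of a finite partition, such that for all $d$ and $k$
\[
\sum_b\Sp(\Psi^b_{d,k}M)\,[b]=\theta_{d,k}\,\sigma_{x,k/d}(M).
\]
It jumps only at slopes of $M$. Its value $\sigma_{x,\max}$ for large $r$ satisfies $\sum_b\sigma^b_{x,\max}=h(M)$.
\end{proposition}

Uniqueness follows from \eqref{eq:detect}. Existence and the last two assertions are proved in the Appendix. To keep track of Jordan blocks, we also set
\[
\lambda_{x,\ell}(M)=\sum_b\Sp(\psi^b_tM/\ker\rN^\ell)\,[b]\qquad(\ell\ge0).
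\]
We have $\lambda_{x,0}=\sigma_{x,0}$. If $\real M$ is a minimal extension at $x$, then $\phi_t^1M\simeq\psi^1_tM/\ker\rN$, and so
\begin{equation}\label{eq:stalk}
\Sp M_x=\lambda^1_{x,0}-\lambda^1_{x,1}.
\end{equation}

\begin{lemma}\label{lem:rules}
The invariants $\sigma_{x,r}$ and $\lambda_{x,\ell}$ do not depend on the coordinate. They have the following properties, where $\lambda_{x,\ell}$ behaves as $\sigma_{x,0}$ does.
\begin{enumerate}
\item $\sigma_{x,r}(M)=0$ if all slopes of $M$ at $x$ are greater than $r$.
\item $\sigma_{x,r}(M\otimes E^\varphi)=\sigma_{x,r}(M)$ if $\varphi$ has a pole of order at most $r$ at $x$.
\item A unitary rank-one twist with exponent $\beta$ at $x$ multiplies $\sigma_{x,r}$ by $[\beta]$.
\item For a pull-back with ramification index $d$, the new $\sigma_{dr}$ is $\theta_{d,0}\sigma_{x,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:detect} it is enough to consider the $\Psi_{d,k}$. A change of coordinate rescales $c$ by a constant. It also replaces a fibre of the Verdier specialization by another nonzero fibre, which changes no Hodge number. In (1), $\Psi_{d,k}M$ is negligible whenever $k/d$ is less than all slopes. In (2), $\Psi_{d,k}M$ is translated in $c$ whenever $k/d\ge r$. In (3), its exponents are shifted by $d\beta$. In (4), $\Psi_{d',k}$ of the pull-back is $\Psi_{dd',k}M$.
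\end{proof}

\subsection{The index formula}
For $r>0$, let $J_{x,r}=\sigma_{x,r}-\sigma_{x,r^-}$ be the jump at $r$.

\begin{definition}
The \emph{Hodge--Swan conductor} of slope $r$ of $M$ at $x$ is
\[
\Sw_{x,r}(M)=\frac{1-u}{1-u^{1/r}}\sum_bu^{b/r}J^b_{x,r}.
\]
We write $\Sw_{x,\le r}$ for the sum over the slopes in $(0,r]$, and $\Sw_x$ for the sum over all positive slopes.
\end{definition}

\begin{theorem}\label{th:index}
Each $\Sw_{x,r}(M)$ belongs to $\ZZ[u^\RR]$ and has nonnegative coefficients. If $M$ is an exponential Hodge module on the projective curve $X$, then
\begin{multline*}
\Sp\chi_c(X,M)=(1-u)\delta(M)+(1-g)(1+u)h(M)\\
-\sum_{x\in X}\Bigl(\sum_be(b)\,\sigma^b_{x,\max}(M)+\Sw_x(M)-\Sp M_x\Bigr).
\end{multline*}
\end{theorem}

The proof is given in the Appendix. Where $\real M$ is smooth, we have $\sigma_{x,r}=h(M)[1]$ and $\Sp M_x=h(M)$, so the local term vanishes. For an open curve one extends $M$ by zero. When $u\to1$, the theorem becomes the usual index formula for connections, and $\Sw_x$ becomes the irregularity.

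\subsection{Hodge data on the projective line}
A \emph{test curve} is a pair $\Gamma=(T,\varphi)$ of rational functions of a variable $y$, with $T$ non-constant. For $M$ on an open subset of $\PP^1_t$, we put $M_\Gamma=T^*M\otimes E^{-\varphi}$. We always consider $M_\Gamma$ at $y=0$, and we omit this point from the notation.

\begin{definition}
The \emph{Hodge data} of $M$ consist of $h(M)$, $\delta(M)$, and the elements $\sigma_\rho(M_\Gamma)$ and $\lambda_\ell(M_\Gamma)$ for all $\Gamma$, $\rho$ and $\ell$.
\end{definition}

This is a finite amount of information. By Lemma~\ref{lem:rules}, $\sigma_\rho(M_\Gamma)$ depends only on the disc of series which differ from $\varphi$ by a pole of order at most $\rho$. It vanishes unless this disc contains an exponential factor of $T^*M$. So it is enough to know the data for the truncations of the exponential factors at the singular points, each taken with its minimal ramification.

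A M\"obius transformation acts on Hodge data by composition with $T$. A twist by $L\otimes E^f$, with $L$ unitary of rank one, preserves $h$ and $\delta$. It replaces $M_{(T,\varphi)}$ by $M_{(T,\varphi-f\circ T)}\otimes T^*L$, so its effect is given by Lemma~\ref{lem:rules}(3).

\section{Laplace transformation of Hodge data}\label{sec:laplace}

In this section, $M$ is an exponential Hodge module on $\Af^1_t$.

\subsection{Discs containing no linear function}
For a test curve $\Gamma=(T,\varphi)$, let $q=q(\Gamma)\ge0$ be the least pole order at $y=0$ of the functions $\varphi-\xi T$, $\xi\in\CC$. If $q>0$, the \emph{Legendre transform} $\wh\Gamma=(\wh T,\wh\varphi)$ is defined by
\[
\wh T=\varphi'/T',\qquad\wh\varphi=\varphi-T\wh T.
\]
Let $\xi$ realize the minimum, and put $m=1+\ord T'$. Then $\wh T-\xi$ has order $-q-m$. This is not zero, since otherwise $T$ would have a pole of order $q$, and changing $\xi$ would lower the pole order. So $\wh T$ is non-constant and
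\begin{equation}\label{eq:q}
\ord(T'\wh T')=-q-2.
\end{equation}
We have $(\wh\varphi+xT^{\wedge})'=-(T-x)\wh T'$ for $x\in\CC$, where $T^\wedge=\wh T$. The largest order of $T-x$ is $m$, so $q(\wh\Gamma)=q$. The Legendre transform of $\wh\Gamma$ is $(-T,\varphi)$.

\begin{theorem}\label{th:legendre}
For $0\le\rho<q$ and $\ell\ge0$, we have
\[
\sigma_\rho(\wh M_{\wh\Gamma})=u^{1/2}\,[q/2]\,\sigma_\rho(M_\Gamma),\qquad
\lambda_\ell(\wh M_{\wh\Gamma})=u^{1/2}\,[q/2]\,\lambda_\ell(M_\Gamma).
\]
\end{theorem}

\begin{proof}
Assume first that $\rho$ is an integer and that $q-\rho=2k$ with $k\geq1$ an integer. Let $S$ be a small neighbourhood of $y=0$, and let $f:Y=S\times\Af^1_\eta\to S$ be the projection. Over $y\ne0$, the formula $t=T(y)+y^{k+1}T'(y)\eta$ identifies the fibres of $f$ with $\Af^1_t$. Hence $\Psi_{1,\rho}\wh M_{\wh\Gamma}=\psi_yf_!A[1]$, where $A$ is $M(t)\otimes E^{-t\wh T(y)-\wh\varphi(y)}$, written in the coordinate $c=y^\rho s$.

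Put $z=y(1+y^k\zeta)$. The relation $t=T(z)$ makes $\eta$ a regular function of $(y,\zeta)$ near $y=0$, equal to $\zeta$ on $y=0$. So $(y,\zeta)$ are coordinates on an \'etale neighbourhood of $Y_0$. There $A$ becomes $M_\Gamma(z)\otimes E^\Phi$, where, by \eqref{eq:q},
\[
\Phi=\int_y^z\bigl(\wh T(w)-\wh T(y)\bigr)T'(w)\,dw=y^{-\rho}\bigl(\kappa\zeta^2+O(y)\bigr),\qquad\kappa\ne0.
\]
Thus $A$ is the pull-back of $M_\Gamma$, written in the coordinates $(z,z^\rho s)$, by the map
\[
(y,\zeta,c)\longmapsto\bigl(z,(z/y)^\rho(c-y^\rho\Phi)\bigr).
\]
This map is smooth along $y=0$, and $z/y=1$ there. Hence $\psi_yA$ is the pull-back of $\Psi_{1,\rho}M_\Gamma$ to $\Af^1_\zeta$, twisted by $E^{\kappa\zeta^2}$. Put $G=H^1_c(\Af^1,E^{\kappa\zeta^2})$ and denote convolution by $*$. Lemma~\ref{lem:summand} gives an injection
\begin{equation}\label{eq:inj}
G*\Psi_{1,\rho}M_\Gamma\longrightarrow\Psi_{1,\rho}\wh M_{\wh\Gamma}
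\end{equation}
compatible with monodromy. The same argument for $\wh M$ and $\wh\Gamma$, together with \eqref{eq:inv}, gives the opposite inequality between the ranks. So \eqref{eq:inj} is an isomorphism.

Now let $I\subset(0,q)$ be an open interval on which both sides of the first formula are constant. The substitution $y=y_1^d$ replaces $q$ by $dq$. For every large $d$ there is an integer $n\in dI$ with $n\equiv dq\bmod2$. Then $\theta_{d,n}(u^{1/2}[q/2])=u^{1/2}=\Sp G$. By \eqref{eq:inj}, both sides have the same image under $\theta_{d,n}$. They are therefore equal on $I$ by \eqref{eq:detect}, and on $[0,q)$ by right continuity.

If $q$ is even, the second formula follows from \eqref{eq:inj} with $\rho=0$. If $q$ is odd, we twist by $L^{-b}(y)$, substitute $y=y_1^2$, and apply \eqref{eq:inj} to the unipotent nearby cycles. The construction is equivariant for the involution $(y_1,\eta)\mapsto(-y_1,-\eta)$, which acts on $G$ by $-1$. Taking invariants gives $\psi^b_y\wh M_{\wh\Gamma}\simeq G*\psi_y^{b+1/2}M_\Gamma$, compatibly with $\rN$.
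\end{proof}

\subsection{Discs centred at zero}
Invariants without a hat are those of $M$, and invariants with a hat are those of $\wh M$.

\begin{theorem}\label{th:central}
We have
\begin{align}
\wh\sigma_{\infty,r/(1+r)}&=\sum_bu^{1-b}\sigma^b_{0,r}\,[b]+\bigl(\Sw_{0,\le r}-\Sp M_0\bigr)[1]&&(r\ge0),\tag{a}\\
\wh\sigma_{0,r/(1-r)}&=\sum_bu^{b}\sigma^b_{\infty,r}\,[b]-\bigl(\Sw_{\infty,\le r}+\chi(M)\bigr)[1]&&(0\le r<1),\tag{b}\\
\wh\sigma_{\infty,r/(r-1)}&=\sum_bu^{b}\sigma^b_{\infty,r}\,[-b]-\bigl(\Sw_{\infty,\le r}+\chi(M)\bigr)[1]&&(r>1),\tag{c}
\end{align}
where in \textup{(c)} the number $r$ is not a slope of $M$ at infinity. If $\real M$ and $\real\wh M$ are minimal extensions at the origin, then moreover, for $b\ne1$ and $\ell\ge0$,
\begin{equation}
\begin{aligned}
\wh\lambda^b_{\infty,\ell}&=u^{1-b}\lambda^b_{0,\ell},&\qquad\wh\lambda^1_{\infty,\ell}&=\lambda^1_{0,\ell+1},\\
\wh\lambda^b_{0,\ell}&=u^b\lambda^b_{\infty,\ell},&\wh\lambda^1_{0,\ell+1}&=u\,\lambda^1_{\infty,\ell}.
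\end{aligned}\tag{d}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Slope zero.} Put $\varepsilon=1/\tau$ and $t=\varepsilon\eta$. Near $\varepsilon=0$ we have $\wh M=f_!A[1]$, where $A=M(\varepsilon\eta)\otimes E^{-\eta}$ and $f(\varepsilon,\eta)=\varepsilon$. Moreover $\psi_\varepsilon A=M^{\mathrm{sp}}\otimes E^{-\eta}$, where $M^{\mathrm{sp}}$ is the Verdier specialization of $M$ along $t=0$ \cite[2.30]{Sai90}. Its part $M^{\mathrm{sp},b}$ of exponent $b$ is monodromic in $\eta$ with exponent $b$, and $\phi_\eta M^{\mathrm{sp},b}=\phi^b_tM$, compatibly with $\rN$.

The functor $F(B)=R\Gamma_c(\Af^1_\eta,B\otimes E^{-\eta})[1]$ is exact on monodromic objects. If $B$ has exponent $b$, its class is the sum of the class of its stalk at $\eta=0$ and the class of $L^b(\eta)\boxtimes\psi_\eta B$ extended by zero. So \eqref{eq:gauss} gives $\Sp F(B)=u^{1-b}\Sp\phi_\eta B$.

The realization of $M^{\mathrm{sp}}$ is regular at $\eta=\infty$, so Lemma~\ref{lem:summand} gives an injection $F(M^{\mathrm{sp}})\to\psi_\varepsilon\wh M$. By formal stationary phase \cite{BE04}, the regular part of $\wh M$ at infinity has the same rank as $\phi_tM$. So this injection is an isomorphism. Taking $B=M^{\mathrm{sp},b}/\ker\rN^\ell$, we get
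\[
\wh\lambda^b_{\infty,\ell}=u^{1-b}\Sp(\phi^b_tM/\ker\rN^\ell).
\]
This proves (a) for $r=0$ and the first line of (d). The second line follows by \eqref{eq:inv}.

\smallskip
\emph{The jumps.} For $\beta\in\RR$, put $H(\beta)=\Sp\chi_c(\Gm,M\otimes L^\beta(t))$. By Theorem~\ref{th:index} and Lemma~\ref{lem:rules},
\begin{gather*}
H(\beta)=K(\beta)-\sum_rW_{0,r}(\beta)-\sum_rW_{\infty,r}(-\beta),\\
W_{x,r}(\beta)=\frac{1-u}{1-u^{1/r}}\sum_bu^{\langle b+\beta\rangle/r}J^b_{x,r}.
\end{gather*}
Here $K(\beta)$ is a constant minus $\sum_be(b+\beta)\sigma^b_{0,\max}+\sum_be(b-\beta)\sigma^b_{\infty,\max}$. The terms linear in $\beta$ cancel, because $\sum_b\sigma^b_{x,\max}=h$ at both points. So $K$ is piecewise constant, and its jump at $\beta\equiv-b$ is $(1-u)(\sigma^b_{0,\max}-\sigma^{-b}_{\infty,\max})$.

The function $W_{x,r}$ is $1$-periodic, and is the product of $u^{\beta/r}$ and a piecewise constant function. Its jump at $\beta\equiv-b$ is $(1-u)J^b_{x,r}$, and $W_{x,r}(0^-)=\Sw_{x,r}$.

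Let $0<\beta<1$. To compute $\wh H(1-\beta)$, integrate first over $\tau$. The fibre $t=0$ contributes nothing. For $t\neq0$ we substitute $\eta=t\tau$ and use \eqref{eq:gauss}. We find
\[
\wh H(-\beta)=u^\beta H(\beta).
\]
The functions $\beta\mapsto u^{k\beta}$, $k\in\RR$, are linearly independent on any interval. So this identity splits according to $k$. For all but finitely many $\beta\in(0,1)$, the cases $k>1$, $0<k<1$ and $k=0$ give
\begin{align}
\wh W_{\infty,r/(1+r)}(\beta)&=u^\beta W_{0,r}(\beta)&&(r>0),\label{eq:W1}\\
\wh W_{\infty,r/(r-1)}(\beta)&=u^\beta W_{\infty,r}(-\beta)&&(r>1),\label{eq:W2}\\
\wh K(-\beta)&=-u^\beta W_{\infty,1}(-\beta).\label{eq:W3}
\end{align}
We compare jumps and one-sided limits, omitting the lower indices. In \eqref{eq:W1}, the jumps give $\wh J^b=u^{1-b}J^b$ for $b\ne1$. The limits at $\beta=1$ and at $\beta=0$ give
\[
\wh{\Sw}=u\Sw,\qquad\wh{\Sw}+(1-u)\wh J^1=\Sw+(1-u)J^1.
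\]
Hence $\wh J^1=J^1+\Sw$. In \eqref{eq:W2}, the jumps give $\wh J^{-b}=-u^bJ^b$ for $b\ne1$. The limits give
\[
\wh{\Sw}=u\bigl(\Sw+(1-u)J^1\bigr),\qquad\wh{\Sw}+(1-u)\wh J^1=\Sw.
\]
Hence $\wh J^1=\Sw-uJ^1$.

\smallskip
\emph{Conclusion.} The two sides of (a) agree at $r=0$ and have the same jumps, so (a) holds. Applying (a) and the relation $\wh{\Sw}=u\Sw$ to $\wh M$, and using \eqref{eq:inv}, gives (b).

The two sides of (c) also have the same jumps, since $r/(r-1)$ decreases with $r$. It remains to compare them for $r$ close to $1$, where the left side is $\wh\sigma_{\infty,\max}$. For $b\ne1$, the jumps in \eqref{eq:W3} and formula (b) give
\[
\wh\sigma^{-b}_{\infty,\max}=\wh\sigma^b_{0,\max}+u^bJ^b_{\infty,1}=u^b\sigma^b_{\infty,1},
\]
as required. To treat $b=1$ it is then enough to compare the sums of all components. On the left this sum is $\wh h$. Since $\Sw_{\infty,1}=\sum_bu^bJ^b_{\infty,1}$, the sum on the right equals the corresponding sum in (b) for $r$ close to $1$, which is also $\wh h$.
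\end{proof}

\section{Computation of irregular Hodge numbers}

\subsection{Rigid connections}

\begin{theorem}\label{th:closed}
Let $M$ be an exponential Hodge module on $\Af^1$ with irreducible realization, such that $M$ and $\wh M$ have positive rank. Then Theorems \ref{th:index}, \ref{th:legendre} and \ref{th:central} express all the Hodge data of $\wh M$ explicitly in terms of those of $M$.
\end{theorem}

\begin{proof}
Both realizations are irreducible, hence are minimal extensions at every point of $\Af^1$. By \eqref{eq:stalk} and Theorem~\ref{th:index}, the Hodge data of $M$ determine its stalks and every $\chi(M\otimes E^{-\xi t})$, $\xi\in\CC$.

Let $\wh\Gamma=(\wh T,\wh\varphi)$ be a test curve and let $\rho\ge0$. We compute $\sigma_\rho(\wh M_{\wh\Gamma})$ and, when $\rho=0$, the $\lambda_\ell(\wh M_{\wh\Gamma})$.
\begin{itemize}
\item If $\rho<q(\wh\Gamma)$, then $\wh\Gamma$ is a Legendre transform, and we apply Theorem~\ref{th:legendre}.
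\item If $\rho\ge q(\wh\Gamma)$ and $\wh T(0)=\infty$, Lemma~\ref{lem:rules} reduces us to the invariants at infinity of $\wh M\otimes E^{x\tau}$, for some $x\in\CC$. This is the Laplace transform of $M(t+x)$. We apply (a), (c), (d) and right continuity.
\item If $\rho\ge q(\wh\Gamma)$ and $\wh T(0)=\xi$ is finite, we are reduced to the invariants at $0$ of $\wh M(\tau+\xi)$. This is the Laplace transform of $M\otimes E^{-\xi t}$. We apply (b) and (d).
\end{itemize}
The end of the proof of Theorem~\ref{th:central} gives
\begin{equation}\label{eq:hhat}
h(\wh M)=\sum_bu^b\sigma^b_{\infty,1}(M)-\Sw_{\infty,\le1}(M)-\chi(M).
\end{equation}
Finally, $\chi(\wh M)=-u\Sp M_0$. So $\delta(\wh M)$ is the only unknown left in the index formula for $\wh M$, where its coefficient is $1-u$.
\end{proof}

For $P=\sum n_{a'}u^{a'}$, we write $P_{\ge a}=\sum_{a'\ge a}n_{a'}$.

\begin{theorem}\label{th:rigid}
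Let $\cM$ be a rigid irreducible holonomic $\mathcal D_{\PP^1}$-module of positive rank, whose formal monodromies have eigenvalues of absolute value one. Then $\cM$ is the realization of an exponential Hodge module $M$. The Hodge data of $M$ are computed from those of the trivial connection, along the Arinkin--Deligne algorithm, by Lemma~\ref{lem:rules} and Theorem~\ref{th:closed}. Up to a global shift, the irregular Hodge filtration of $\cM$ satisfies, for all $a\in\RR$,
\begin{align*}
\operatorname{rk}F^a\cM&=h(M)_{\ge a},\\
\deg F^{a-1}\cM-\deg F^a\cM&=h(M)_{\ge a}+h(M)_{\ge a-1}-\bigl(\Sp\chi_c(\PP^1,M)\bigr)_{\ge a},
\end{align*}
where the last term is given by Theorem~\ref{th:index}. Since $F^a\cM=0$ for $a\gg0$, this determines the ranks and degrees of all irregular Hodge bundles.
\end{theorem}

\begin{proof}
By \cite[Cor.~2.5]{Ari10}, a finite sequence of rank-one twists, M\"obius transformations and Laplace transformations takes $\cM$ to the trivial connection, through irreducible connections of positive rank.

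We may assume that the twists have real residues (cf.\ the proof of \cite[Th.~0.7]{Sab18}). Indeed, let $W\subset\CC$ be the $\QQ$-span of $1$, the formal exponents of $\cM$ and the residues of the twists. Choose an injective $\QQ$-linear map $W\to\RR$ which is the identity on $W\cap\RR$, and apply it to these residues. The rules for formal types \cite{BE04,Sab08} use the exponents only through $\QQ$-linear operations and integrality tests. So the new sequence has the same ranks and still ends with the trivial connection.

Each twist is now of the form $L\otimes E^f$ with $L$ unitary. We run the sequence backwards on exponential Hodge modules, starting from the constant sheaf on $s=0$. Before each Laplace transformation we take the minimal extension to $\Af^1$, that is, the image of $j_!\to j_*$. At the end we take the minimal extension to $\PP^1$. By (E1), the result $M$ realizes $\cM$. Its Hodge data are computed as stated.

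By (E3), $M$ makes $\cM$ an irregular Hodge module. As $\cM$ is irreducible, the resulting filtration is the canonical one up to a shift \cite[Rem.~0.6(4)]{Sab18}. The formula for ranks follows from (E2) and (E3). By degeneration at $E_1$,
\[
\bigl(\Sp\chi_c(\PP^1,M)\bigr)_{\ge a}=\chi(\PP^1,F^a\cM)-\chi(\PP^1,F^{a-1}\cM\otimes\Omega^1).
\]
The formula for degrees follows by Riemann--Roch.
\end{proof}

\subsection{Examples}

\begin{example}[Pure Gaussian type]
Assume that $\real M$ is of pure Gaussian type, rigid or not. Then so is $\real\wh M$, and both have the single slope $2$ at infinity \cite[\S1.2]{Sab16}. Formula (c) for $r>2$ gives $\sigma_{\infty,\max}=h\,[1]$ and $\chi(M)=uh-\Sw_\infty$. Hence $\Sw_\infty=(u^{1/2}+u)h$, and \eqref{eq:hhat} gives $h(\wh M)=u^{1/2}h(M)$. By Theorem~\ref{th:legendre}, the spectra of the formal pieces are also multiplied by $u^{1/2}$. This is the counterpart for Hodge numbers of the invariance of Stokes data proved in \cite{Sab16}.
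\end{example}

\begin{example}[A rigid connection of rank seven]
Let $0<c<b<1$. Put $P=1+u^{1/3}+u^{2/3}$ and $\kappa=1-(b+2c)/3$. Start from $L^b(t)\otimes E^{t^3}$. Its Laplace transform is smooth on $\Af^1$, with $h=Pu^{(1-b)/3}$. After a twist by $L^c(\tau)$, the index formula gives $\chi=-Pu^{\kappa+1/3}$.

Transform again. The result $M$ has rank four, $\delta=0$, and
\[
\sigma_{0,\max}=u^{1-c}[b-c]+Pu^{\kappa+1/3}[1],\qquad
\sigma_{\infty,\max}=u^{1-c}[c-b]+Pu^{\kappa+1/3}[1].
\]
It has the exponential factor $-t^3$ with multiplicity one. Two applications of Theorem~\ref{th:legendre} give $\sigma_{\infty,r}(M\otimes E^{t^3})=u\,[-b-2c]$ for $r<3$. Put $j=\lfloor b+2c\rfloor+1\in\{1,2,3\}$. By Theorem~\ref{th:index} and \eqref{eq:hhat}, the Laplace transform of $M\otimes E^{t^3}$ has the irregular Hodge polynomial
\[
u^{1+j-b-2c}+Pu^\kappa\bigl(u^{1/3}+u^{2/3}+u-u^{j/3}\bigr).
\]
\end{example}

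\subsection{Moments of Kloosterman connections}
For $n\ge2$, let $\mathrm{Kl}_n$ be the exponential Hodge module on $\Gm$ obtained by pushing the constant sheaf on $\Gm^n$ forward by $t=\prod x_i$, $s=\sum x_i$, and shifting by $n-1$. Its realization has rank $n$ and is regular with unipotent monodromy at $0$. Its exponential factors at infinity are the $n\zeta t^{1/n}$, $\zeta^n=1$ (see \cite{FSY22,Qin23}).

Let $\mu$ be a partition of $k$, with Schur functor $S^\mu$ and Schur polynomial $s_\mu$. Let $d_b$ be the rank of the part of exponent $b$ in the regular part of $S^\mu\mathrm{Kl}_n$ at infinity.

\begin{corollary}\label{cor:kl}
We have
\[
-\Sp\chi_c(\Gm,S^\mu\mathrm{Kl}_n)=\frac{1-u}{1-u^n}\Bigl(s_\mu(1,u,\dots,u^{n-1})-u^{k(n-1)/2}\sum_bd_bu^{nb}\Bigr).
\]
\end{corollary}

\begin{proof}
Put $M=S^\mu\mathrm{Kl}_n$ and $m=k(n-1)$. The module $M$ is equivariant under $(t,s)\mapsto(z^nt,zs)$. So $\pi_!M$ and $\psi_{1/s}M$ are locally constant on $\Gm$, and their simple constituents are Kummer variations. Hence $\delta=0$ and $\sigma^b_{\infty,\max}=\sigma^{-b}_{0,\max}$. As $M$ is regular and unipotent at $0$, we get $\sigma_{0,\max}=\sigma_{\infty,\max}=h(M)[1]$.

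Substitute $t=y^{-2n}$. Then $\mathrm{Kl}_n^{\otimes k}$ is the integral of $E^{g/y^2}$ over a torus $Z$ of dimension $m$, where $g$ has nondegenerate critical points. The critical points on $g=0$ correspond to the $k$-tuples of $n$-th roots of unity with sum zero. Their number is therefore the rank of the regular part.

Blow up these points in the fibre $y=0$ of $Z\times\Af^1_y$, and remove the strict transform of this fibre. The new special fibre is a disjoint union of copies of $\Af^m$. On each of them $g/y^2$ restricts to a nondegenerate quadratic form. By Lemma~\ref{lem:summand} and the equality of ranks, $\Sp\psi_y(\mathrm{Kl}_n^{\otimes k})$ is a multiple of $u^{m/2}$. By (E2) the same holds for its direct summands, so $\sigma_{\infty,0}(M)=u^{m/2}\sum_bd_b[b]$.

The only possible positive slope is $1/n$. Theorem~\ref{th:index} now gives the stated formula, with $h(M)$ in place of the Schur polynomial. For $k=1$ the left side is $1$, so $h(\mathrm{Kl}_n)=1+u+\dots+u^{n-1}$. The tensor product formula in (E2) then gives $h(M)=s_\mu(1,u,\dots,u^{n-1})$.
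\end{proof}

For symmetric powers, the Hodge numbers were computed for $n=2$ in \cite{FSY22}, and for $n=3$ or $\gcd(k,n)=1$ in \cite{Qin23}. For instance, for $\mathrm{Sym}^6\mathrm{Kl}_3$ the corollary gives $1+u^2+u^3+u^4+u^5+2u^6+u^8+u^{10}$. Removing the local invariants at $0$ and $\infty$ leaves $u^3+u^5+u^8+u^{10}$, in agreement with \cite{Qin23}.

\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}
\section*{Appendix. Toric computation of nearby cycles}

Here we regard $M$ as an ordinary complex of mixed Hodge modules on the surface with coordinates $(t,s)$, where $t$ is a coordinate at $x$. We put $s'=1/s$.

\subsection{The toric divisors}
For $r=q/p\ge0$ in lowest terms, let $D_r$ be the toric divisor along which $t$ and $s'$ vanish to orders $p$ and $q$. Thus $D_0=\{t=0\}$. We also put $D_\infty=\{s'=0\}$. The open orbit $D_r^\circ$ is a copy of $\Gm$ with coordinate $w=s'^p/t^q$.

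For $\gamma=(b,a)\in\RR^2$, put $M^\gamma=M\otimes L^{-b}(t)\otimes L^{-a}(s')$. Let $V_r(\gamma)\in K(D_r^\circ)$ be the class of the unipotent nearby cycles of $M^\gamma$ along $D_r^\circ$. By \eqref{eq:psi}, it can be computed with any equation of $D_r^\circ$, reduced or not. We set
\[
A_r(\gamma)=\hd\chi_c(D_r^\circ,V_r(\gamma)),\quad
\nu_r^+(\gamma)=\hd\psi^1_wV_r(\gamma),\quad
\nu_r^-(\gamma)=\hd\psi^1_{1/w}V_r(\gamma).
\]
These depend only on $\gamma$ modulo $\ZZ^2$.

Choose a sequence $0=r_0<r_1<\dots<r_n<r_{n+1}=\infty$ which contains all slopes of $M$ and defines a smooth toric modification above $(x,\infty)$. It may be chosen to contain any given rational number. No branch $s=\varphi_i(t)$ passes through a node $P_i=D_{r_i}\cap D_{r_{i+1}}$. So near $P_i$ the complex $M$ is locally constant off the two divisors. Let $j$ be the inclusion of their complement. Applying \eqref{eq:psi} twice, in either order, we get
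\begin{equation}\label{eq:node}
\hd(j_*M^\gamma)_{P_i}=(1-u)^2\nu^+_{r_i}(\gamma)=(1-u)^2\nu^-_{r_{i+1}}(\gamma).
\end{equation}
For $i=n$, the symbol $\nu^-_\infty(b,a)$ means $\hd\psi^b_t\psi^a_{s'}M$.

\subsection{Proof of Proposition \ref{prop:sigma}}
Let $U_r$ be the affine toric surface whose boundary divisors are $\{s=0\}$ and $D_r$. Let $C_r(b)$ be $\hd\chi_c$ of the fibre $t=0$ of $U_r$, with coefficients in $\psi^b_tM$. For rational $r$ we define
\begin{equation}\label{eq:defsigma}
\sigma_r^b=C_r(b)-\sum_\alpha u^\alpha\nu^+_r(b,\alpha).
\end{equation}

The open part of our modification with boundary divisors $\{s=0\},D_{r_0},\dots,D_{r_i}$ is proper over $U_{r_i}$, so it can be used to compute $C_{r_i}$. Passing from $i-1$ to $i$ adds $P_{i-1}$ and $D_{r_i}^\circ$ to its special fibre. Put
\[
A_r^+=A_r+(1-u)\nu_r^-,\qquad A_r^-=A_r+(1-u)\nu_r^+,\qquad\mu_r=\nu_r^+-\nu_r^-.
\]
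By \eqref{eq:psi} and \eqref{eq:node}, for $r=r_i$ we have
\begin{equation}\label{eq:jump}
J^b_r=\sigma^b_{r_i}-\sigma^b_{r_{i-1}}=A_r^+(b,0)-\sum_\alpha u^\alpha\mu_r(b,\alpha).
\end{equation}
If $r$ is not a slope, no branch meets $D_r^\circ$, and $V_r(\gamma)$ is locally constant. Then $\mu_r=0$ and $A_r=(u-1)\nu_r^-$, so $J_r=0$. Hence $\sigma_r$ extends to a right-continuous step function of $r\in[0,\infty)$ which jumps only at slopes.

Extend $M$ by zero along $D_\infty$. The stalk of its nearby cycles $\psi_t$ at $P_n$ is then zero, so $C_{r_n}(b)=\hd\psi^b_t\pi_!M$. With \eqref{eq:node}, this gives
\begin{equation}\label{eq:max}
\sigma^b_{x,\max}=\hd\psi_t^b\pi_!M-\sum_\alpha u^\alpha\hd\psi^b_t\psi^\alpha_{s'}M.
\end{equation}
The sum of these expressions over $b$ is $h(M)$.

Finally, let $r=k/d$. The formulas $t=y^d$, $s=y^{-k}c$ define a finite map from the $(y,c)$-plane to $U_r$. The push-forward of the pull-back of $M^{(b,a)}$ is $\bigoplus_{i\bmod d}M^{(b+i/d,a)}$. The pull-back of $t^bs'^\alpha$ is $y^{db+k\alpha}c^{-\alpha}$. Since nearby cycles commute with proper push-forward, we obtain
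\[
\hd\pi_!\Psi^{b'}_{d,k}M=\sum_{db\equiv b'}C_r(b),\qquad
\hd\psi^\alpha_{1/c}\Psi^{b'}_{d,k}M=\sum_{db+k\alpha\equiv b'}\nu^+_r(b,\alpha).
\]
Comparing \eqref{eq:Sp} with \eqref{eq:defsigma} gives $\sum_{b'}\Sp(\Psi^{b'}_{d,k}M)[b']=\theta_{d,k}\sigma_r$.\qed

\subsection{Proof of Theorem \ref{th:index}}
By additivity we may assume that $M$ is extended by zero from a small open set $U\subset X$. In the definition \eqref{eq:Sp} of $\Sp\chi_c(X,M)$, we compute the nearby cycles at $s=\infty$ on $X\times\PP^1_s$. This gives
\[
\Sp\chi_c(X,M)=\hd\chi_c(U,\pi_!M)-\sum_\alpha u^\alpha\hd\chi_c(U,\psi^\alpha_{s'}M)-\sum_{x\notin U}R_x,
\]
where $R_x=\sum_\alpha u^\alpha\hd(\psi^\alpha_{s'}M)_{(x,\infty)}$. In view of \eqref{eq:tame} and \eqref{eq:max}, we have to prove that $R_x=\Sw_x$.

We compute the stalk on the exceptional fibre $D_{r_1}\cup\dots\cup D_{r_n}$. The node $P_0$ does not contribute, because $M$ is extended by zero along $D_0$. Grouping $D_{r_i}^\circ$ with $P_i$, and using \eqref{eq:psi} and \eqref{eq:node}, we find
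\[
R_x=\sum_{i=1}^n\sum_\alpha u^\alpha A^-_{r_i}(0,\alpha).
\]
Fix $r=r_i$ and drop it from the notation. It remains to show that $\sum_\alpha u^\alpha A^-(0,\alpha)$ equals $\Sw_{x,r}$.

Move $\gamma=(b,a)$ along a line $b+ra=\text{constant}$, with $a$ increasing. Put $\gamma_c=\gamma+c\,(-q,p)$. Then $V(\gamma_c)=V(\gamma)\otimes L^{-c}(w)$. Formula \eqref{eq:tame} on $D_r$ gives
\[
A(\gamma_c)=\text{constant}-\sum_{c'\in\RR/\ZZ}\bigl(e(c'-c)\,\nu^+(\gamma_{c'})+e(c-c')\,\nu^-(\gamma_{c'})\bigr).
\]
The terms linear in $c$ cancel, since $\sum\nu^+(\gamma_{c'})$ and $\sum\nu^-(\gamma_{c'})$ both equal $h(V(\gamma))$. So $A$ is piecewise constant on the line. The values of $e$ at $0$ and $0^\pm$ show that its left and right limits at $\gamma$ are $A^-(\gamma)$ and $A^+(\gamma)$. Note that $A^+-A^-=-(1-u)\mu$.

Let $m(b,a)$ be the coefficient of $u^{\lceil a\rceil-1}$ in $A^-(b,a)$. Then
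\[
\sum_\alpha u^\alpha A^-(0,\alpha)=\sum_{a\in\RR}m(0,a)u^a.
\]
Along the line, $m$ is left-continuous and vanishes for $a\ll0$. Its right limit at $(b,a)$ is the coefficient of $u^{\lfloor a\rfloor}$ in $A^+(b,a)$. Let $J(b,a)$ be the coefficient of $u^a$ in $J^b$. We claim that the jump of $m$ at $(b,a)$ is
\[
J(b,a)-J(b,a-1).
\]
Denote the coefficient of $u^k$ by an index $k$. If $k<a<k+1$, the jump is $-\mu_k+\mu_{k-1}$, while $J(b,a)=-\mu_k$ by \eqref{eq:jump}. If $a=k$ is an integer, the jump is
\[
A^+_k-A^-_{k-1}=(A^+_k-\mu_{k-1})-(A^+_{k-1}-\mu_{k-2}),
\]
while $J(b,k)=A^+_k-\mu_{k-1}$. This proves the claim in both cases.

The points of the line which precede $(0,a)$ are the $(b,a-b/r)$ with $b>0$. Summing the jumps at these points gives
\[
\sum_am(0,a)u^a=(1-u)\sum_{b\in(0,\infty)}u^{b/r}J^b=\frac{1-u}{1-u^{1/r}}\sum_{b\in(0,1]}u^{b/r}J^b=\Sw_{x,r}.
\]
This proves the index formula, and shows that $\Sw_{x,r}\in\ZZ[u^\RR]$.

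Lastly, $A^-(\gamma)$ is the value of $A$ at a general point of the line just before $\gamma$. At such a point, $V$ is the class of a mixed Hodge module on $\Gm$ with no monodromy invariants at $0$ or $\infty$. Its cohomology with compact supports is concentrated in degree zero. Hence $m\ge0$.\qed

\begin{thebibliography}{CNR19}
\bibitem[AS10]{AS10} A.~Abbes \& T.~Saito, \emph{Local Fourier transform and epsilon factors}, Compositio Math. \textbf{146} (2010), arXiv:0809.0180.
\bibitem[Ari10]{Ari10} D.~Arinkin, \emph{Rigid irregular connections on $\PP^1$}, Compositio Math. \textbf{146} (2010), 1323--1338.
\bibitem[BE04]{BE04} S.~Bloch \& H.~Esnault, \emph{Local Fourier transforms and rigidity for $\mathcal D$-modules}, Asian J. Math. \textbf{8} (2004).
\bibitem[CNR19]{CNR19} P.~Cassou-Nogu\`es \& M.~Raibaut, \emph{Newton transformations and motivic invariants at infinity of plane curves}, arXiv:1910.07032.
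\bibitem[CDS21]{CDS21} A.~Casta\~no Dom\'inguez \& C.~Sevenheck, \emph{Irregular Hodge filtration of some confluent hypergeometric systems}, J. Inst. Math. Jussieu \textbf{20} (2021).
\bibitem[DS13]{DS13} M.~Dettweiler \& C.~Sabbah, \emph{Hodge theory of the middle convolution}, Publ. RIMS \textbf{49} (2013), arXiv:1209.4185.
\bibitem[FSY22]{FSY22} J.~Fres\'an, C.~Sabbah \& J.-D.~Yu, \emph{Hodge theory of Kloosterman connections}, Duke Math. J. \textbf{171} (2022).
\bibitem[JR20]{JR20} K.~Jakob \& S.~Reiter, \emph{Irregular Hodge numbers for rigid $G_2$-connections}, arXiv:2007.11248.
\bibitem[KS11]{KS11} M.~Kontsevich \& Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011).
\bibitem[Lau87]{Lau87} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987).
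\bibitem[Moc15]{Moc15} T.~Mochizuki, \emph{Mixed twistor $\mathcal D$-modules}, Lect. Notes in Math. 2125, Springer, 2015.
\bibitem[Moc18]{Moc18} T.~Mochizuki, \emph{Stokes shells and Fourier transforms}, arXiv:1808.01037.
\bibitem[Moc21]{Moc21} T.~Mochizuki, \emph{Rescalability of integrable mixed twistor $D$-modules}, arXiv:2108.03843.
\bibitem[Qin23]{Qin23} Y.~Qin, \emph{Hodge numbers of motives attached to Kloosterman and Airy moments}, arXiv:2302.05365.
\bibitem[QSS24]{QSS24} Y.~Qin, C.~Sevenheck \& P.~Spacek, \emph{Irregular Hodge numbers of Frenkel--Gross connections}, arXiv:2412.05849.
\bibitem[QX25]{QX25} Y.~Qin \& D.~Xu, \emph{Irregular Hodge filtration of hypergeometric differential equations}, Algebra Number Theory \textbf{19} (2025).
\bibitem[QZ26]{QZ26} Y.~Qin \& D.~Zhang, \emph{Classical and irregular Hodge numbers}, arXiv:2603.06040.
\bibitem[Rou07]{Rou07} C.~Roucairol, \emph{Formal structure of direct image of holonomic $\mathcal D$-modules of exponential type}, Manuscripta Math. \textbf{124} (2007).
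\bibitem[Sab08]{Sab08} C.~Sabbah, \emph{An explicit stationary phase formula for the local formal Fourier--Laplace transform}, in Singularities I, Contemp. Math., 2008, arXiv:0706.3570.
\bibitem[Sab10]{Sab10} C.~Sabbah, \emph{Fourier--Laplace transform of a variation of polarized complex Hodge structure, II}, Adv. Stud. Pure Math. \textbf{59} (2010), arXiv:0804.4328.
\bibitem[Sab16]{Sab16} C.~Sabbah, \emph{Differential systems of pure Gaussian type}, Izv. Math. \textbf{80} (2016), arXiv:1311.4132.
\bibitem[Sab18]{Sab18} C.~Sabbah, \emph{Irregular Hodge theory} (with the collaboration of J.-D.~Yu), M\'em. Soc. Math. France \textbf{156} (2018), arXiv:1511.00176.
\bibitem[SS]{SS} C.~Sabbah \& C.~Schnell, \emph{The MHM project}, online manuscript.
\bibitem[SY19]{SY19} C.~Sabbah \& J.-D.~Yu, \emph{Irregular Hodge numbers of confluent hypergeometric differential equations}, \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019), arXiv:1812.00755.
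\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990), 221--333.
\end{thebibliography}
\end{document}
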